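\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathsf C}
\newcommand{\fr}{\mathsf f}
\newcommand{\wi}{\mathsf w}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bint}{\beta_n^{\rm int}}

\title[FCLT for Betti numbers across the percolation threshold]{Functional central limit theorem for Betti numbers of Gaussian excursions across the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

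\begin{document}
\maketitle

{\bf Abstract.}
We study the Betti numbers of the excursion sets of a smooth stationary Gaussian field in a growing box, as processes indexed by the level. For $\mathcal C^4$ fields whose covariance is integrable with positive integral, we prove a functional central limit theorem on the whole real line, with no percolation assumption. It covers all Betti numbers in dimensions two and three, and the numbers of components and cavities in every dimension. In the remaining degrees, we characterise the intervals of functional convergence, and they include all those outside the coexistence range. The fixed-level CLT holds with positive variance in all degrees and at all levels. We also extend the theorem of Hirsch and Lachi\`eze-Rey on interior components to much weaker regularity and decay, and show that their convention for the first Betti number does not satisfy the CLT at the planar critical level.

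\section{Introduction}

The Betti numbers of the excursion set $\{F\ge u\}$ of a random field count its components, loops and cavities. Plotted against $u$, they form the Betti curves used in topological data analysis. A test based on a whole curve requires a functional central limit theorem (FCLT). Ideally it should include the levels near the percolation threshold, where the topology is richest.

For smooth stationary Gaussian fields, much is known at a fixed level. Estrade and Le\'on \cite{EL} proved a CLT for the Euler characteristic. Beliaev, McAuley and Muirhead proved one for the component count \cite{BMMclt}, and obtained variance asymptotics for integrable covariances \cite{BMMcov}. McAuley \cite{Mc} recently established the CLT for $\mathcal C^4$ fields under the integrability condition used below. His theorem applies to the Euler characteristic and to functionals with a bounded contribution from each component, a class that excludes the higher Betti numbers.

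To our knowledge, the only FCLT in the level for Betti numbers of such fields is that of Hirsch and Lachi\`eze-Rey \cite{HL}. They require more than $2^{13}$ derivatives, a decay exponent above $255d^2$, and an interval of levels on which cluster diameters have superpolynomial tails. The last condition excludes the critical level, and they suggest that it may be unnecessary for the CLT. Related restrictions appear for point processes \cite{KH}.

We remove the percolation assumption for all Betti numbers when $d\le3$, and in degrees $0$ and $d-1$ for every $d$. The convergence is then uniform over $u\in\R$. In the other degrees we show that the only possible obstruction is a corner of the mean Betti curve; whether such corners exist is left open. The treatment of the boundary matters. In \cite{HL}, components touching the boundary of the window are discarded. Our theorem includes this convention for the component count, but we prove that for the first Betti number it destroys the CLT at criticality. Away from criticality, we prove the FCLT for the full class of functionals in \cite{HL} with five derivatives and any decay exponent above $3d$. For smooth fields, any exponent above $d$ suffices.

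The main difficulty is tightness, since no rate of stabilisation is available. We smooth the Betti curve by the Ornstein--Uhlenbeck semigroup and apply Pisier's inequality \cite{Pi} at each dyadic smoothing scale. This reduces the problem to the supremum of a conditionally Gaussian process, whose entropy is controlled by a monotonicity property of critical points. Several ingredients come from earlier work. The derivative of the smoothed functional is a one-point version of the pivotal measures in \cite{BMR,BMMcov}. Monotonicity in the level of a field conditioned on a critical point was used in \cite{BMMsm}. The link between differentiability and uniqueness of the unbounded cluster goes back to \cite{AKN}, and appears for planar fields in \cite{BMMsm}. Asymptotic normality comes from Gaussian interpolation, as in \cite{Ch,NP}.

Section \ref{sec:res} states the results. Sections \ref{sec:gauss} and \ref{sec:topo} contain the Gaussian and topological tools. The multivariate CLT and the positivity of the variance are proved in Section \ref{sec:clt}, and the FCLT in Section \ref{sec:fclt}. Section \ref{sec:int} treats interior components.

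\section{Results}\label{sec:res}

Let $F$ be a centred stationary Gaussian field on $\R^d$, $d\ge2$, with covariance $\C(x)=\E F(0)F(x)$ and $\C(0)=1$. Put $Q_i=i+[0,1)^d$ for $i\in\Z^d$, and $\Lambda_R=[-R,R]^d$. The following is assumed throughout.

\begin{assumption}[Regularity and decay]\label{ass}
The field $F$ is a.s.\ of class $\mathcal C^3$, and $\sum_{i\in\Z^d}\sup_{Q_i}|\C|<\infty$.
\end{assumption}

Some statements also require $F$ to be $\mathcal C^4$, or $\int\C>0$. All these conditions follow from \cite[Assumption 1]{HL}. They hold for the Bargmann--Fock field, for Mat\'ern fields of index $\nu>4$, and for $\C(x)=(1+|x|^2)^{-\eta/2}$ with $\eta>d$. Without integrability, the variance can grow faster than the volume \cite{BMMfl}.

\subsection{Topological functionals}

Let $W=W_n$ be closed boxes with sides parallel to the axes, of bounded aspect ratio and volume $V=V_n\to\infty$. Homology has coefficients in a fixed field. For $g\colon W\to\R$ and $A=\{g\ge0\}\cap W$, define the \emph{free} and \emph{wired} Betti numbers
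\[
b_k^\fr(g)=\dim H_k(A),\qquad b_k^\wi(g)=\dim H_k(A,A\cap\partial W),\qquad 0\le k<d.
\]
For $\bullet\in\{\fr,\wi\}$, set
\[
\beta^\bullet_{n,k}(u)=b_k^\bullet(F-u),\qquad
\wt\beta^\bullet_{n,k}(u)=V^{-1/2}\big(\beta^\bullet_{n,k}(u)-\E\beta^\bullet_{n,k}(u)\big).
\]
Thus $\beta^\fr_{n,k}$ is the usual Betti number of the observed excursion set. The number of components avoiding $\partial W$, studied in \cite{BMMclt,HL,Mc}, is $\beta^\wi_{n,0}$. The curves $\beta^\bullet_{n,k}$ are step functions, and we take their right-continuous versions. Lemma \ref{lem:mean} shows that
\[
\mu_k(u)=\lim_{n\to\infty}V^{-1}\E\beta^\bullet_{n,k}(u)
\]
exists, does not depend on $\bullet$, and is differentiable outside a countable set $\mathcal D_k$.

\subsection{Multi-level CLT and positivity of the variance}

\begin{theorem}[Multivariate CLT]\label{thm:clt}
The finite-dimensional distributions and the covariances of the family $(\wt\beta^\bullet_{n,k}(u))_{u\in\R,\,k,\,\bullet}$ converge to those of a centred Gaussian family $(Z_k^\bullet(u))$. If $\int\C>0$, then $\Var Z_k^\bullet(u)>0$ for all $u$, $k$ and $\bullet$.
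\end{theorem}

For $\beta^\wi_{n,0}$ at one level and $F\in\mathcal C^4$, the convergence is due to McAuley \cite{Mc}. The positivity gives a partial answer to a question in \cite{BMMcov}.

\subsection{Functional central limit theorem}

Let $u_c$ be the supremum of the levels $u$ at which $\{F\ge u\}$ has an unbounded component with positive probability. Convergence in $\ell^\infty(I)$ means weak convergence for the uniform norm, as in \cite{VW}. It implies Skorokhod convergence on compact subintervals.

\begin{theorem}[FCLT for Betti numbers]\label{thm:fclt}
Let $I\subseteq\R$ be a closed interval. Then $\wt\beta^\bullet_{n,k}$ converges in $\ell^\infty(I)$ to a continuous version of $Z_k^\bullet$ in each of the following cases.
\begin{enumerate}
\item[(a)] $I=\R$, the field is $\mathcal C^4$ with $\int\C>0$, and either $d\le3$ or $k\in\{0,d-1\}$.
\item[(b)] $I\subseteq(u_c,\infty)\cup(-\infty,-u_c)$.
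\item[(c)] More generally, $\mu_k$ is differentiable at every point of $I$.
\end{enumerate}
Conversely, if $\int\C>0$ and $\wt\beta^\bullet_{n,k}$ converges in the Skorokhod topology on a compact interval, then $\mu_k$ is continuously differentiable in its interior.
\end{theorem}

By Theorem \ref{thm:clt}, the convergence is joint over all the curves to which Theorem \ref{thm:fclt} applies. Case (b) does not require a sharp phase transition.

\subsection{Interior components and the percolation assumption}

Following \cite{HL}, let $\beta(\Gamma)$ be a real isotopy invariant of compact excursion components $\Gamma$. Assume that $|\beta(\Gamma)|$ is at most a constant times the number of critical points in $\Gamma$ of any Morse function defining $\Gamma$. Let $\bint(u)$ be the sum of $\beta(\Gamma)$ over the components of $\{F\ge u\}$ contained in the interior of $W$. Write $\Gamma_0(u)$ for the component of the origin in $\{F\ge u\}$.

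\begin{theorem}[FCLT for interior components]\label{thm:int}
Suppose that $|\C(x)|\le C(1+|x|)^{-\eta}$ with $\eta>d$, and that $F$ is $\mathcal C^{l+1}$ for an integer $l>1+2\eta/(\eta-d)$. Let $I$ be a compact interval with a neighbourhood $I'$ such that
\begin{equation}\label{eq:perc}
\sup_{u\in I'}\P\big(r\le\operatorname{diam}\Gamma_0(u)<\infty\big)\le C_br^{-b}\qquad\text{for all }b>0,\ r\ge1.
\end{equation}
Then $V^{-1/2}(\bint-\E\bint)$ converges in $\ell^\infty(I)$ to a continuous centred Gaussian process.
\end{theorem}

Condition \eqref{eq:perc} follows from \cite[Assumption 2]{HL}. If $\eta>3d$, one can take $l=4$. The next result shows that some restriction on the levels is necessary for these functionals.

\begin{proposition}[Failure at criticality]\label{prop:fail}
Let $d=2$ and $\C=q\star q$, where $q\ge0$ is smooth, radial and supported in the unit disc. Let $\beta$ be the first Betti number and let the windows be squares. There is $c>0$ such that, for all large $n$,
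\[
\inf_{y\in\R}\P\big(|\bint(0)-y|\ge cV^{3/4}\big)\ge c.
\]
\end{proposition}

This field satisfies \cite[Assumption 1]{HL}. Hence both the CLT and the FCLT of \cite{HL} become false if the percolation assumption is simply deleted.

\section{Properties of Gaussian fields}\label{sec:gauss}

Constants $c,C$ may change from line to line and never depend on the window. The fields $F',F''$ are independent copies of $F$, and $\E',\E''$ integrate over them alone.

\subsection{Non-degeneracy}

By Assumption \ref{ass}, $F$ is mixing and has a continuous spectral density $S$ with finite sixth moment. The derivatives of $\C$ of order at most six therefore vanish at infinity. A non-zero exponential polynomial cannot vanish on the open set $\{S>0\}$. Hence every finite family of distinct variables $\partial^\alpha F(x)$, $|\alpha|\le3$, is non-degenerate.

If $\int\C>0$, then $S$ is bounded below on a ball around $0$. In that case we fix a Schwartz function $h_0>0$ whose Fourier transform is supported in this ball. One can take $h_0=\psi^2\star e^{-|\cdot|^2}$, where $\psi\ne0$ is real and $\hat\psi$ is smooth with small support. The function $h_0$ is analytic, and $h_0(\cdot/L)$ belongs to the Cameron--Martin space of $F$ for every $L\ge1$.

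\subsection{Critical values}

We use the Kac--Rice formula in the following form. Let $Y$ be a $\mathcal C^2$ Gaussian field from an open subset of $\R^p$ to $\R^p$, affine in $F$, with non-degenerate one-point laws. Its zeros are a.s.\ non-degenerate, and for measurable $\psi\ge0$,
\[
\E\sum_{Y(y)=0}\psi(y,F)=\int p_{Y(y)}(0)\,\E\big[|\det Y'(y)|\,\psi(y,F)\bigm|Y(y)=0\big]\,dy,
\]
where conditioning is by Gaussian regression. See \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}; measurable weights follow by a monotone class argument. We also use Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $\mathcal C^1$ field from an open subset of $\R^p$ to $\R^{p+1}$ with locally bounded one-point densities a.s.\ has no zero.

Cut $W$ along the hyperplanes on which a coordinate is an integer. The relatively open faces of the resulting boxes, of all dimensions, are the \emph{strata}. A point $x$ of a stratum $\sigma$ is \emph{critical} for $g$ if the gradient $\nabla_\sigma g(x)$ along $\sigma$ vanishes. Vertices are always critical. Let $N(B,J)$ count the critical points of $F$ in $B\cap W$ with value in $J$, and put $N(B)=N(B,\R)$.

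\begin{lemma}\label{lem:crit}
There is $C_0=C_0(d)$ such that, for intervals $J$ and $\delta>0$:
\begin{enumerate}
\item[(a)] $\E N(Q_i,J)\le C|J|$ and $\E N(Q_i,J)^2\le C\min(1,|J|)^{1/2}$;
\item[(b)] $\E\sup_{|J|\le\delta}\sum_iN(Q_i,J)^2\le C(1+V\delta^{1/4})$;
\item[(c)] $\P\big(\sup_{|J|\le\delta}N(W,J)>C_0\big)\le CV^2\delta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-point Kac--Rice formula gives $\E N(\sigma,J)\le C\min(1,|J|)$. Colour the strata with $C_0$ colours so that distinct strata of one colour are at distance at least $1$. For $\sigma,\sigma'$ of the same colour, let $N_\delta(\sigma,\sigma')$ count the pairs of distinct critical points $(x,y)\in\sigma\times\sigma'$ with $|F(x)-F(y)|\le\delta$. We claim that
\begin{equation}\label{eq:pairs}
\E N_\delta(\sigma,\sigma')\le C\min(1,\delta)^{1/2}.
\end{equation}
For $\sigma\ne\sigma'$, this follows from Kac--Rice and Cauchy--Schwarz, because the vector $(F(x),\nabla F(x),F(y),\nabla F(y))$ is uniformly non-degenerate on $|x-y|\ge1$.

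Let $\sigma=\sigma'$ have dimension $p\ge1$, and write $y=x+re$ with $|e|=1$. The vector
\[
\Big(\nabla_\sigma F(x),\ \frac{\nabla_\sigma F(y)-\nabla_\sigma F(x)}r,\ \frac{F(y)-F(x)-\frac r2(\partial_eF(x)+\partial_eF(y))}{r^3}\Big)
\]
extends $L^2$-continuously to $r=0$, with value $(\nabla_\sigma F,\partial_e\nabla_\sigma F,-\partial_e^3F/12)(x)$. By compactness it is uniformly non-degenerate for $r\le\sqrt d$. So the two gradients have joint density at most $Cr^{-p}$, and given them, $F(y)-F(x)$ has variance at least $cr^6$.

If both gradients vanish, then $\int_0^r\nabla^2_\sigma F(x+se)e\,ds=0$. Both Hessian determinants are then at most $Cr\|F\|^p_{\mathcal C^3(\sigma)}$ in absolute value. By Jensen's inequality, this centred conditioning does not increase the moments of the norm. Kac--Rice and Cauchy--Schwarz give
\[
\E N_\delta(\sigma,\sigma)\le C\int_0^{\sqrt d}r^{2-p}\min(1,\delta r^{-3})^{1/2}r^{p-1}\,dr,
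\]
which proves \eqref{eq:pairs}.

For $|J|\le\delta$ we have $N(\sigma,J)^2\le N(\sigma,J)+N_\delta(\sigma,\sigma)$, whence (a). Let $N_\delta$ be the sum of all the $N_\delta(\sigma,\sigma')$. Then $\E N_\delta\le CV^2\delta^{1/2}$ and $\sup_JN(W,J)\le C_0(1+N_\delta^{1/2})$. This gives (c). Summing the bound on $N(\sigma,J)^2$ over $\sigma$ then gives (b).
\end{proof}

\subsection{Interpolation and chaining}

For $t>0$ write
\[
a=e^{-t},\qquad \e=\e_t=\sqrt{1-a^2},\qquad \wt F=aF+\e F',\qquad P_t\Psi(F)=\E'\Psi(\wt F),
\]
and put $P_\infty=\E$, $\e_\infty=1$. For finite signed measures, let
\[
\langle m,m'\rangle=\iint\C(x-y)\,m(dx)m'(dy),\qquad \|m\|_*^2=\sum_i|m|(Q_i)^2.
\]
Thus $\langle m,m\rangle=\Var\int F\,dm$. Assumption \ref{ass} and Young's inequality yield
\begin{equation}\label{eq:young}
|\langle m,m'\rangle|\le C\|m\|_*\|m'\|_*.
\end{equation}

Call a functional $\Psi$ on $\mathcal C^3(W)$ \emph{smooth} if it is continuously differentiable and its derivative $D\Psi(f)$ is a signed measure whose total variation grows at most polynomially in $\|f\|_{\mathcal C^3}$. For smooth functionals, the Gaussian covariance identity (see \cite{NP}) reads
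\begin{equation}\label{eq:cov}
\Cov(\Psi_1,\Psi_2)=\int_0^1\E\big\langle D\Psi_1(F),D\Psi_2(F_r)\big\rangle\,dr,\qquad F_r=rF+\sqrt{1-r^2}F''.
\end{equation}

\begin{lemma}[Pisier \cite{Pi}]\label{lem:pisier}
Let $\Psi=(\Psi_u)_{u\in U}$ be a finite family of smooth functionals, and put $X_u=\int F''\,d(D\Psi_u(F))$. For every seminorm $\omega$ on $\R^U$, $p\ge1$ and $t\in(0,\infty]$,
\[
\|\omega(\Psi-P_t\Psi)\|_{L^p}\le\tfrac\pi2\e_t\|\omega(X)\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The field $F\cos\theta+F'\sin\theta$ and its derivative in $\theta$ have the joint law of $(F,F'')$. Integrate the chain rule over $0\le\theta\le\arcsin\e_t$, and apply the inequalities of Jensen and Minkowski.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(X_u)_{u\in U}$ be centred Gaussian, with $U\subset\R$ finite. Suppose that for some $\Xi\ge0$, $\gamma\in(0,1]$ and non-decreasing $T\colon U\to[0,1]$,
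\[
\E X_u^2\le\Xi,\qquad \E(X_u-X_v)^2\le\Xi\,|T(u)-T(v)|^\gamma.
\]
Then for $\theta\in(0,1)$ and $r\ge0$,
\[
\E\max_{\|X_u-X_v\|_2\le r}|X_u-X_v|\le C_{\theta,\gamma}\,r^{1-\theta}\Xi^{\theta/2}.
\]
The same bound holds for $\E\max_u|X_u|$ with $r=\max_u\|X_u\|_2$.
\end{lemma}

\begin{proof}
An $s$-separated set in the $L^2$ metric has at most $1+(\Xi/s^2)^{1/\gamma}$ points. The square root of the logarithm of this number is at most $C_{\theta,\gamma}\Xi^{\theta/2}s^{-\theta}$. Dudley's bound \cite[Corollary 2.2.8]{VW} controls the first expectation by the integral of this quantity over $(0,r)$. For the second claim, compare with one fixed index and use $r^2\le\Xi$.
\end{proof}

\section{Topological analysis}\label{sec:topo}

\subsection{Morse theory}

Call $g\in\mathcal C^3(W)$ \emph{transverse} if it has no critical point at level $0$. A critical point $x\in\sigma$ is \emph{non-degenerate} if $\nabla^2_\sigma g(x)$ is invertible and no partial derivative normal to $\sigma$ vanishes at $x$. We say that $(x,g)$ is \emph{simple} if $x$ is the only critical point of $g$ at level $0$ and is non-degenerate. In that case $g+s$ is transverse for small $s\ne0$.

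We use two facts from stratified Morse theory \cite{GM}. Along a path of transverse functions, the sets $\{g\ge0\}\cap W$ move by a stratum-preserving isotopy. When the level is lowered past one non-degenerate critical point, the excursion sets in $W$ and in $\partial W$ each gain at most one cell, up to homotopy.

\begin{definition}
A functional $\Phi$ on transverse functions is \emph{$\kappa$-admissible} if it is locally constant, vanishes on negative functions, and for every simple $(x,g)$ the weight
\[
w(x,g)=\lim_{s\downarrow0}\big(\Phi(g+s)-\Phi(g-s)\big)
\]
satisfies $|w(x,g)|\le\kappa$. We write $\Phi_u=\Phi(F-u)$.
\end{definition}

The functionals $b_k^\bullet$ are $2$-admissible. Their weights vanish on lower-dimensional strata in the interior of $W$, since $\nabla g(x)\ne0$ there.

\subsection{Pivotal measures}

For $x\in\sigma$, let $\Pi_x$ be the linear operator for which $\Pi_xF=F-\E[F\mid F(x),\nabla_\sigma F(x)]$. Since $F(x)$ and $\nabla F(x)$ are independent, $\Pi_x1=1-\C(\cdot-x)$. Given $F$, the field $\wt F-u$ conditioned to have a critical point at $x$ at level $0$ has the law of
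\begin{equation}\label{eq:palm}
g^{x,u}=\Pi_x(\wt F-u)=\Pi_x\wt F-u\,\big(1-\C(\cdot-x)\big).
\end{equation}
As $\C\le1$, \emph{this function is pointwise non-increasing in $u$}. For every value of $F$, non-degeneracy and Bulinskaya's lemma show that $(x,g^{x,u})$ is $\P'$-a.s.\ simple.

Let $p^{t,u}(x)$ be the density of $(\wt F(x),\nabla_\sigma\wt F(x))$ at $(u,0)$, given $F$. The \emph{pivotal measure} $m^{t,u}$ of $\Phi$ is the signed measure whose Lebesgue density on each stratum $\sigma$ is
\begin{equation}\label{eq:m}
m^{t,u}(x)=p^{t,u}(x)\,\E'\big[|\det\nabla_\sigma^2g^{x,u}(x)|\,w(x,g^{x,u})\big].
\end{equation}
On vertices we use counting measure, and the determinant is $1$. The density depends on $(F,u)$ only through $aF-u$. With a sufficiently large constant $C$, put
\[
K_t(x)=C\e^{-d-1}\big(1+|\nabla^2F(x)|\big)^d.
\]

\begin{proposition}\label{prop:piv}
Let $\Phi$ be $\kappa$-admissible. Then $P_t\Phi_u$ is smooth, with derivative $a\,m^{t,u}$. Moreover:
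\begin{enumerate}
\item[(a)] $m^{t,u}(x)$ is continuous in $(F,u)$, tends to $0$ as $|u|\to\infty$, and satisfies $|m^{t,u}(x)|\le\kappa K_t(x)$.
\item[(b)] $\e|m^{t,u}|(B)\le C\kappa\,P_tN(B,[u-\e,u+\e])$ for every Borel set $B$.
\item[(c)] $\e^2\langle m^{t,u},m^{t,u}\rangle\le P_t[(\Phi_u-y)^2]$ for every $y\in\R$. The same holds for $m^{t,u}-m^{t,v}$ and $\Phi_u-\Phi_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $u=aF(x)+\e z$. Since the third derivatives of $\C$ vanish at $0$,
\begin{equation}\label{eq:hess}
\nabla^2g^{x,u}(x)=a\nabla^2F(x)+\e\nabla^2F'(x)+\e(z-F'(x))\nabla^2\C(0).
\end{equation}
Also, $p^{t,u}(x)$ equals $e^{-z^2/2}$ times a factor that is independent of $u$ and at most $C\e^{-d-1}$. This gives the bound and the decay.

If $(x,g)$ is simple, there is $s_0>0$ such that every function close to $g$ has exactly one critical point with value in $[-s_0,s_0]$. Hence $w(x,\cdot)$ is constant near $g$ among functions with a critical point at $x$ at level $0$. Continuity follows by dominated convergence.

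We next compute the derivative. Fix $F$ and $h\in\mathcal C^3(W)$, and put $g_s=\wt F-u+sh$. On each stratum, apply Kac--Rice to $(x,s)\mapsto(g_s(x),\nabla_\sigma g_s(x))$. Its Jacobian at a zero has absolute value $|h(x)\det\nabla_\sigma^2g_s(x)|$. There are a.s.\ finitely many zeros with $s\in[0,1]$, and none with $s\in\{0,1\}$. At each zero, $h(x)\ne0$ and $(x,g_s)$ is simple, because simplicity has probability one under the conditional law. The critical value crosses $0$ with speed $h(x)$, so local constancy of $\Phi$ gives
\[
\Phi(g_1)-\Phi(g_0)=\sum_{(x,s)}\operatorname{sgn}(h(x))\,w(x,g_s).
\]
Taking $h$ constant shows that a.s.\ all critical points of $\wt F$ are non-degenerate with distinct values, and that
\begin{equation}\label{eq:scan}
\Phi(\wt F-u)=\sum_{x\text{ critical},\ \wt F(x)>u}w\big(x,\wt F-\wt F(x)\big).
\end{equation}
In particular, $\Phi(g_0)$ is $\P'$-integrable. For general $h$, the weighted Kac--Rice formula yields
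\[
\E'\Phi(g_1)-\E'\Phi(g_0)=\int_0^1\!\!\int h(x)\,m^{t,u}(dx;F+sh/a)\,ds.
\]
By (a), the pivotal measure is continuous in total variation and grows polynomially. This proves the first assertion.

(b) Let $\rho^u$ be defined by \eqref{eq:m} with $w=1$. Then $|m^{t,u}|\le\kappa\rho^u$, and $\int_J\rho^v(B)\,dv=P_tN(B,J)$ by Kac--Rice. Given $F$ and the gradient and Hessian of $\wt F$ along $\sigma$ at $x$, the variable $\wt F(x)$ is normal with variance $c_\sigma\e^2$, where $c_\sigma\ge c$. So $v\mapsto\rho^v(x)$ is a positive mixture of normal densities $\varphi$ with this variance. Each of them satisfies
\[
\varphi(u+r)+\varphi(u-r)\ge2e^{-1/(2c_\sigma)}\varphi(u),\qquad 0\le r\le\e.
\]
Integrating over $r$ gives (b).

(c) We may assume that the right side is finite. Differentiating the Cameron--Martin formula for $F'$ gives
\[
\Big|\int h\,dm^{t,u}\Big|\le\e^{-1}\|h\|_{\rm CM}\,P_t[(\Phi_u-y)^2]^{1/2}.
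\]
Take $h=\C\star m^{t,u}$, for which $\|h\|_{\rm CM}^2=\int h\,dm^{t,u}=\langle m^{t,u},m^{t,u}\rangle$. The argument for differences is identical.
\end{proof}

\subsection{Monotonicity of the Betti weights}

Let $x$ be an interior point of a box $B$, and let $(x,g)$ be simple with $\nabla g(x)=0$. In this subsection $B$ need only be stratified by its own faces. Put $A=\{g\ge0\}\cap B$, and let $j$ be the number of positive eigenvalues of $\nabla^2g(x)$.

By the Morse lemma, $A$ is locally the cone $\{|y_+|\ge|y_-|\}$ with $y_+\in\R^j$. Hence $H_*(A,A\setminus x)$ is one-dimensional and lies in degree $j$. It is generated by any small flat $j$-disc through $x$ along which the Hessian is positive definite, since such a disc projects to the $y_+$-space by a local diffeomorphism. Let $\chi_B^\fr,\chi_B^\wi\in\{0,1\}$ be the ranks of
\[
H_j(A)\to H_j(A,A\setminus x),\qquad H_j(A,A\cap\partial B)\to H_j(A,A\setminus x).
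\]
They record whether $x$ creates a cycle, as in the incremental algorithm of \cite{DE}. Fix $k$, and let $w_B^\bullet$ be the weight of $b_k^\bullet$ in $B$.

\begin{lemma}\label{lem:mono}
Assume that all the pairs below are simple in the boxes concerned.
\begin{enumerate}
\item[(a)] $w_B^\bullet=\mathbf 1\{j\in\{k,k+1\}\}\,\chi_B^\bullet-\mathbf 1\{j=k+1\}$.
\item[(b)] If $B\subseteq B'$, then $\chi_B^\fr\le\chi_{B'}^\fr\le\chi_{B'}^\wi\le\chi_B^\wi$. The weights are ordered in the same way.
\item[(c)] For fixed $x$ and $B$, the integer $2j+\chi_B^\bullet\in[0,2d+1]$ is non-decreasing in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $s>0$, the inclusions $\{g\ge s\}\cap B\subset A\setminus x$ and $A\subset\{g\ge-s\}\cap B$ are homotopy equivalences, and so are their restrictions to $\partial B$. The exact sequence
\[
0\to H_j(A\setminus x)\to H_j(A)\to H_j(A,A\setminus x)\to H_{j-1}(A\setminus x)\to H_{j-1}(A)\to0
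\]
and its version relative to $A\cap\partial B$ give (a).

For (b), let $A'=\{g\ge0\}\cap B'$. The maps
\[
H_j(A)\to H_j(A')\to H_j(A',A'\cap\partial B')\to H_j(A',A'\setminus\operatorname{int}B)\cong H_j(A,A\cap\partial B)
\]
commute with the maps to the local homology at $x$. The last isomorphism is excision, which applies because $A\cap\partial B$ has a collar in $A$.

For (c), let $g\le g'$. The difference $g'-g$ has a minimum at $x$, so the Hessians are ordered and $j\le j'$. If $j<j'$ there is nothing more to prove. If $j=j'$, a generating disc for $g$ is also one for $g'$. The inclusion of the excursion sets then induces an isomorphism of local homology, so $\chi_B^\bullet$ cannot decrease.
\end{proof}

From now on, $m_n^{t,u}$ is the pivotal measure of $b_k^\bullet$ in $W_n$. The next bound replaces the percolation estimates of \cite{HL}.

\begin{lemma}\label{lem:bv}
If $x$ lies in a $d$-dimensional stratum and $u_1<\dots<u_L$, then
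\[
\sum_{l<L}|m_n^{t,u_{l+1}}(x)-m_n^{t,u_l}(x)|\le CK_t(x).
\]
\end{lemma}

\begin{proof}
Fix $F$ and $F'$. By \eqref{eq:palm} and Lemma \ref{lem:mono}, the sequence $w(x,g^{x,u_l})$ a.s.\ takes values in $\{-1,0,1\}$ and changes at most $2d+1$ times. By \eqref{eq:hess}, the other factor in \eqref{eq:m} is a multiple, at most $C\e^{-d-1}$, of $e^{-z^2/2}|\pi(z)|$. Here $\pi$ is a polynomial of degree at most $d$ with coefficients bounded by
\[
C\big(1+|\nabla^2F(x)|+|\nabla^2F'(x)|+|F'(x)|\big)^d.
\]
A constant times this expression bounds both the supremum and the total variation of $e^{-z^2/2}|\pi(z)|$. Integrating over $F'$ proves the lemma.
\end{proof}

\subsection{The infinite-volume limit}

Fix $t$ and drop it from the notation. For $x\in\R^d$ and $R\in\mathbb N$, define $m_R^{\bullet,u}(x)$ by \eqref{eq:m}, using the full gradient and the weight $w^\bullet_{x+\Lambda_R}$. These fields are stationary in $x$. By Lemma \ref{lem:mono}(b), the ranks, weights and densities have monotone limits $\chi^\bullet_\infty$, $w^\bullet_\infty$ and $m_\infty^{\bullet,u}$ as $R\to\infty$.

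If $x+\Lambda_R\subseteq W$, the density $m_n^u(x)$ lies between $m_R^{\bullet,u}(x)$ and $m_\infty^{\bullet,u}(x)$. In particular,
\begin{equation}\label{eq:sandwich}
m_R^{\fr,u}(x)\le m_n^u(x)\le m_R^{\wi,u}(x).
\end{equation}
For fixed $R$, only $o(V)$ unit cubes lie within distance $R$ of $\partial W$. Letting $n\to\infty$ and then $R\to\infty$, Proposition \ref{prop:piv}(a) and dominated convergence give
\begin{equation}\label{eq:stab}
\E\|m_n^u-m_\infty^{\bullet,u}\mathbf 1_W\|_*^2=o(V).
\end{equation}

Let $G^u=\Pi_0(F-u)$, again with the full gradient, and let $p(u)$ be the density of $(F(0),\nabla F(0))$ at $(u,0)$. Since $p^{t,u}(0)$ is independent of $\Pi_0\wt F$,
\begin{equation}\label{eq:lambda}
\lambda^\bullet(u):=\E m_\infty^{\bullet,u}(0)=p(u)\,\E\big[|\det\nabla^2G^u(0)|\,w_\infty^\bullet(0,G^u)\big].
\end{equation}
In particular, $|\lambda^\bullet(u)|\le C(1+|u|)^de^{-u^2/2}$. The same bound holds for $V^{-1}\E|m_n^u|(W)$.

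\begin{lemma}\label{lem:mean}
The limit $\mu_k(u)$ exists and equals $\int_u^\infty\lambda^\bullet$ for both boundary conditions. Its right derivative is $-\lambda^\fr$ and its left derivative is $-\lambda^\wi$. The set $\mathcal D_k$ where these differ is countable, and
\begin{equation}\label{eq:D}
u\notin\mathcal D_k\iff\chi^\fr_\infty(0,G^u)=\chi^\wi_\infty(0,G^u)\ \text{ a.s.\ on }\{j\in\{k,k+1\}\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:scan} and Kac--Rice,
\begin{equation}\label{eq:meanW}
\E\beta_{n,k}^\bullet(u)=\int_u^\infty\E m_n^v(W)\,dv.
\end{equation}
By \eqref{eq:stab}, this divided by $V$ tends to $\int_u^\infty\lambda^\bullet$. The exact sequence of the pair $(A,A\cap\partial W)$ gives $|\beta^\fr_{n,k}-\beta^\wi_{n,k}|\le N(\partial W)$. This has mean $o(V)$, so the two limits agree.

Let $v\downarrow u$ along a sequence and fix $R$. Almost surely, for $v$ close enough to $u$, the index $j$ is the same for $G^v$ and $G^u$. Local constancy and Lemma \ref{lem:mono} then give
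\[
w^\fr_{\Lambda_R}(0,G^u)=w^\fr_{\Lambda_R}(0,G^v)\le w^\fr_\infty(0,G^v)\le w^\fr_\infty(0,G^u).
\]
Letting $R\to\infty$ shows that $\lambda^\fr$ is right-continuous. For $v\uparrow u$, the wired weights satisfy the reverse inequalities, so $\lambda^\wi$ is left-continuous. This identifies the one-sided derivatives. Any real function has at most countably many corners. Finally, \eqref{eq:D} follows from \eqref{eq:lambda} and Lemma \ref{lem:mono}(a),(b).
\end{proof}

\section{Proof of the multivariate CLT, Theorem \ref{thm:clt}}\label{sec:clt}

\subsection{Asymptotic normality}

We first treat smooth functionals, and then remove the smoothing.

\begin{lemma}\label{lem:clt}
Let $\Psi_n$ be smooth on $\mathcal C^3(W_n)$. Let $\nu(F)$ be a locally finite signed measure, equivariant under $\Z^d$, such that
\[
\E|\nu|(Q_0)^2<\infty,\qquad \E\|D\Psi_n-\nu|_W\|_*^2=o(V).
\]
Then $S_n=V^{-1/2}(\Psi_n-\E\Psi_n)$ converges in law to some $\mathcal N(0,\varsigma^2)$, and $\E S_n^2\to\varsigma^2$.
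\end{lemma}

\begin{proof}
Put $\Theta_n=V^{-1}\int_0^1\langle D\Psi_n(F),D\Psi_n(F_r)\rangle\,dr$. By \eqref{eq:young} and the summability of $\C$, the integrand equals
\[
\sum_{Q_i\subset W}\big\langle\nu(F)|_{Q_i},\nu(F_r)\big\rangle
\]
up to an error that is $o(V)$ in $L^1$, uniformly in $r$. The summands are stationary, with $L^1$ norm bounded uniformly in $r$. Since $(F,F'')$ is mixing, the mean ergodic theorem shows that $\Theta_n$ converges in $L^1$ to a constant $\varsigma^2$.

By \eqref{eq:cov}, $\E S_n^2=\E\Theta_n$, and the characteristic function $\phi_n$ of $S_n$ satisfies
\[
\phi_n'(\xi)=-\xi\,\E[\Theta_ne^{\mathrm i\xi S_n}]=-\xi\varsigma^2\phi_n(\xi)+o(1),
\]
locally uniformly in $\xi$. Hence $\phi_n(\xi)\to e^{-\varsigma^2\xi^2/2}$.
\end{proof}

Let $\Phi$ be $\kappa$-admissible and put $X_u^s=\int F''\,dm^{s,u}$. By \eqref{eq:young}, Proposition \ref{prop:piv}(b), Jensen's inequality and Lemma \ref{lem:crit}(a),
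\begin{equation}\label{eq:one}
\e_s^2\,\E(X_u^s)^2\le C\kappa^2V\e_s^{1/2}.
\end{equation}
Lemma \ref{lem:pisier}, applied to $P_s\Phi_u$, gives $\|P_s\Phi_u-P_{2s}\Phi_u\|_2\le C\e_s\|X_u^s\|_2$. Since $|\Phi_u|\le\kappa N(W)\in L^2$, we may sum over $s=2^{-l}t$, $l\ge1$. Using $\e_s^2\le2s$, we obtain
\begin{equation}\label{eq:L2}
\|\Phi_u-P_t\Phi_u\|_2\le C\kappa\sqrt V\,t^{1/8}.
\end{equation}

Now take any finite linear combination of the variables $\beta^\bullet_{n,k}(u)$. By \eqref{eq:stab}, Lemma \ref{lem:clt} applies to its image under $P_t$. By \eqref{eq:L2}, the normalised $L^2$ error tends to $0$ with $t$, uniformly in $n$. The normalised variance of the combination therefore converges, and the combination is asymptotically normal with that variance. The Cram\'er--Wold device and polarisation prove the first part of Theorem \ref{thm:clt}.

\subsection{Positivity of the variance}

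As in \cite{BMMclt,HL}, the idea is to shift the level over a large region.

First, $\mu_k(u)>0$. Indeed, $S>0$ on an open set, so the law of $F$ has full support in $\mathcal C^1([0,1]^d)$; see \cite[Appendix A]{NS}. With positive probability, the open unit cube therefore contains a component of $\{F\ge u\}$ with non-zero $k$th Betti number, namely a ball or a thickened $k$-sphere. This probability is a lower bound for $\mu_k(u)$.

Suppose that $\int\C>0$ and $\Var Z_k^\bullet(u)=0$. Fix $t$ and write $m_\infty=m_\infty^{\bullet,u}$. Proposition \ref{prop:piv}(c), with $y=\E\beta^\bullet_{n,k}(u)$, and \eqref{eq:stab} give $\E\langle m_\infty\mathbf 1_W,m_\infty\mathbf 1_W\rangle=o(V)$. Let $h_L=h_0(\cdot/L)$ with $L\ge1$. Since $|\hat h_L|^2\le C_LS$, Plancherel's identity yields
\[
\int_{\R^d}\E\Big(\int_Wh_L(x-z)m_\infty(x)\,dx\Big)^2dz=o(V).
\]
By stationarity, the integrand tends to $\E(\int h_Lm_\infty)^2$ as the distance from $z$ to $W^c$ grows. Hence $\int h_Lm_\infty=0$ almost surely.

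By the Cameron--Martin theorem, the same identity holds for the field $F-sh_L/a$, for each $s>0$. Taking expectations and using stationarity,
\[
\int h_0(y)\,\E m_\infty\big(0;F-sh_0(y+\cdot/L)/a\big)\,dy=0.
\]
The expectation is bounded uniformly in $y$ and $L$. It lies between the corresponding expectations of $m_R^{\fr,u}$ and $m_R^{\wi,u}$. By Proposition \ref{prop:piv}(a), these converge as $L\to\infty$ to $\E m_R^{\fr,v}(0)$ and $\E m_R^{\wi,v}(0)$, where $v=u+sh_0(y)$. Since $h_0$ is analytic and non-constant, $v\notin\mathcal D_k$ for almost every $y$. Letting $R\to\infty$ gives
\[
\int h_0(y)\,\lambda^\fr(u+sh_0(y))\,dy=0\qquad\text{for all }s>0.
\]
Multiply by $s^{-\alpha}$ with $0<\alpha<1$, and integrate over $s$. Fubini's theorem gives
\[
\int h_0(y)^\alpha\,dy\cdot\int_0^\infty v^{-\alpha}\lambda^\fr(u+v)\,dv=0.
\]
The first factor is finite and positive, so the second vanishes. Letting $\alpha\downarrow0$ yields $\mu_k(u)=0$, a contradiction. \qed

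\section{Proof of the FCLT, Theorem \ref{thm:fclt}}\label{sec:fclt}

Write $\beta_n=\beta^\bullet_{n,k}$. Let $U_n$ consist of $V^{-5}\Z\cap[-V,V]\cap I$ and the finite endpoints of $I$, so that $\#U_n\le CV^6$. Put $\varrho(u,v)=|\arctan u-\arctan v|$ and
\[
\omega_\delta(f)=\max\{|f(u)-f(v)|:u,v\in U_n,\ \varrho(u,v)\le\delta\}.
\]
Tightness rests on two estimates. The first holds on every interval.

\begin{proposition}\label{prop:approx}
For $0<t\le1$,
\[
\limsup_nV^{-1/2}\,\E\max_{U_n}|\beta_n-P_t\beta_n|\le Ct^{1/200}.
\]
\end{proposition}

\begin{proposition}\label{prop:equi}
If $I\cap\mathcal D_k=\varnothing$, then for every $t>0$,
\[
\lim_{\delta\downarrow0}\limsup_nV^{-1/2}\,\E\,\omega_\delta(P_t\beta_n-\E\beta_n)=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fclt}(c)]
By Lemma \ref{lem:crit}(c), with probability tending to one, every interval of length $V^{-5}$ contains at most $C_0$ critical values. Also $\P(\sup_W|F|<V/2)\to1$. On these events, $\beta_n(u)$ differs by at most $2C_0$ from its value at the nearest point of $U_n$, for all $u\in I$. By \eqref{eq:meanW}, the corresponding difference of the means is uniformly bounded.

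The two propositions therefore show that $\wt\beta^\bullet_{n,k}$ is asymptotically uniformly equicontinuous in probability on the totally bounded space $(I,\varrho)$. Together with Theorem \ref{thm:clt}, this gives convergence in $\ell^\infty(I)$ to a continuous process \cite[Section 1.5]{VW}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

We begin with a general $\kappa$-admissible $\Phi$, for later use. Fix $A\ge8$, and let $s_*$ be the largest number of the form $2^{-l}t$ not exceeding $V^{-A}$. Lemma \ref{lem:pisier}, with the maximum norm, gives
\begin{equation}\label{eq:tele}
\E\max_{U_n}|\Phi_u-P_t\Phi_u|\le\sum_{u\in U_n}\|\Phi_u-P_{s_*}\Phi_u\|_2+C\sum_s\e_s\,\E\max_{U_n}|X_u^s|.
\end{equation}
The last sum runs over the $O(\log V)$ values $s=2^{-l}t\in[s_*,t/2]$. For these values, $V^{-1}\le C\e_s^{2/A}$. Hence Proposition \ref{prop:piv}(b), Jensen's inequality and Lemma \ref{lem:crit}(b) yield
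\begin{equation}\label{eq:radius}
\e_s^2\,\E\max_{U_n}\E''(X_u^s)^2\le C\kappa^2(1+V\e_s^{1/4})\le C\kappa^2V\e_s^{2/A}.
\end{equation}

Now take $\Phi=b_k^\bullet$ and $A=56$. By \eqref{eq:L2}, the first sum in \eqref{eq:tele} tends to $0$. Split $X^s=X^\circ+X^\partial$ according to the parts of the pivotal measure in the interior of $W$ and on $\partial W$. Given $F$, both are centred Gaussian processes.

By Proposition \ref{prop:piv}(b), $\e_s^2\E''(X_u^\partial)^2\le C\sum_i(P_sN(Q_i))^2$. Here the sum runs over the $O(V^{1-1/d})$ cubes meeting $\partial W$. The usual bound on a Gaussian maximum gives
\begin{equation}\label{eq:bdry}
\e_s\,\E\max_{U_n}|X_u^\partial|\le C\big(V^{1-1/d}\log V\big)^{1/2}.
\end{equation}
The sum of these terms over $s$ is $o(\sqrt V)$.

For the interior part, let $K_i=\int_{Q_i\cap W}K_s(x)\,dx$. By \eqref{eq:young} and Proposition \ref{prop:piv}(a),
\[
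\E''(X_u^\circ-X_v^\circ)^2\le C\sum_iK_i\int_{Q_i\cap W}|m_n^{s,u}(x)-m_n^{s,v}(x)|\,dx.
\]
By Lemma \ref{lem:bv}, the sum of the right side over consecutive points of $U_n$ is at most $\Xi=C\sum_iK_i^2$. So Lemma \ref{lem:chain} applies given $F$, with $\gamma=1$ and with $\Xi T$ equal to the partial sums. Moreover $\e_s^2\E\,\Xi\le CV\e_s^{-2d}$, and \eqref{eq:radius} also holds for $X^\circ$. By H\"older's inequality,
\[
\e_s\,\E\max_{U_n}|X_u^\circ|\le C\big(V\e_s^{1/28}\big)^{(1-\theta)/2}\big(V\e_s^{-2d}\big)^{\theta/2}.
\]
For $\theta=1/(200d)$, this is at most $C\sqrt V\e_s^{1/100}$. Summing over $s$ proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:equi}}

Apply Lemma \ref{lem:pisier} to $P_t\beta_n$, with the seminorm $\omega_\delta$ and time $\infty$. It suffices to bound $\E\,\omega_\delta(X^t)$. The boundary part is negligible by \eqref{eq:bdry}. For the interior part, we use Lemma \ref{lem:chain} with the same $\Xi$ as above and with
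\[
r^2=C\max_{u,v\in U_n,\ \varrho(u,v)\le\delta}\int_W|m_n^u(x)-m_n^v(x)|^2\,dx.
\]
Since $\E\,\Xi\le C_tV$, it remains to show that $\lim_\delta\limsup_nV^{-1}\E r^2=0$.

Put $\Delta_R^u=(m_R^{\wi,u}-m_R^{\fr,u})^2$. If $x+\Lambda_R\subseteq W$, then \eqref{eq:sandwich} gives
\[
|m_n^u(x)-m_n^v(x)|^2\le3\Delta_R^u(x)+3\Delta_R^v(x)+3|m_R^{\fr,u}(x)-m_R^{\fr,v}(x)|^2.
\]
The remaining points $x$ contribute $o(V)$ to $\E r^2$. By Proposition \ref{prop:piv}(a), the functions $u\mapsto\Delta_R^u(x)$ form a stationary field with values in the separable Banach space $\mathcal C_0(\R)$, and their norm is integrable. The mean ergodic theorem in this space yields
\[
\limsup_nV^{-1}\E r^2\le C\sup_{u\in I}\E\Delta_R^u(0)+C\,\E\sup_{\varrho(u,v)\le\delta}|m_R^{\fr,u}(0)-m_R^{\fr,v}(0)|^2.
\]
For fixed $R$, the second term tends to $0$ with $\delta$, by dominated convergence. The functions $u\mapsto\E\Delta_R^u(0)$ belong to $\mathcal C_0(\R)$. By \eqref{eq:D}, they decrease to $0$ on $I$ as $R\to\infty$. Dini's theorem on the closure of $I$ in $[-\infty,\infty]$ makes this convergence uniform. \qed

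\subsection{Differentiability of the mean curve}

We deduce cases (a) and (b) from (c). For transverse $g$, let $A^\pm=\{\pm g\ge0\}\cap W$. The complement of $A^+$ in the sphere $\R^d\cup\{\infty\}$ is homotopy equivalent to the union of $A^-$ and the closed exterior of $W$. The exterior is contractible, so the reduced homology of this union is $H_*(A^-,A^-\cap\partial W)$. Alexander duality gives $|b_k^\fr(g)-b^\wi_{d-1-k}(-g)|\le1$. Since $-F$ has the law of $F$,
\begin{equation}\label{eq:dual}
\mu_k(u)=\mu_{d-1-k}(-u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fclt}(b)]
Let $u>v>u_c$. The difference $G^u-(F-u)$ vanishes at infinity, so $\{G^u\ge0\}\subseteq\Lambda_r\cup\{F\ge v\}$ for some random $r$. Almost surely, finitely many components of $\{F\ge v\}$ meet $\Lambda_r$, and all are bounded. Hence the component of the origin in $\{G^u\ge0\}$ is bounded. In a box containing it in its interior, the free and wired ranks agree. By \eqref{eq:D}, $u\notin\mathcal D_k$ for every $k$. The levels below $-u_c$ follow from \eqref{eq:dual}.
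\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fclt}(a)]
It suffices to prove $\mathcal D_0=\varnothing$. Indeed, \eqref{eq:dual} then gives $\mathcal D_{d-1}=\varnothing$, and for $d=3$, \eqref{eq:D} shows that $\mathcal D_1\subseteq\mathcal D_0\cup\mathcal D_2$.

We use Severo's theorem \cite[Theorem 1.1]{Se}: if $\C\in\mathcal C^8$, the vector $(F(0),\nabla F(0))$ is non-degenerate, and the ergodic field $F$ has a spectral density bounded below near $0$, then for each $u$ the set $\{F\ge u\}$ a.s.\ has at most one unbounded component. These hypotheses hold in case (a). We transfer the conclusion to the conditioned field by a shift argument modelled on \cite{Se}.

Suppose that $u\in\mathcal D_0$. When $j=0$, both ranks equal $1$. When $j=1$, the set $A\setminus\{0\}$ has two branches at the origin. Then $\chi_B^\fr=1$ exactly when the branches are connected in $A\setminus\{0\}$, and $\chi_B^\wi=1$ exactly when they are connected or both reach $\partial B$. So \eqref{eq:D} implies that $\{G^u>0\}$ has two unbounded components with positive probability.

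Let $g_s=F+sh_0-u$. Conditioned to have a critical point at $x$ at level $0$, it has the law of $\Pi_x(F+sh_0-u)$. By the Cameron--Martin theorem, this is equivalent to the law of a translate of $G^u$. Apply Kac--Rice in $(x,s)\in(0,1)^{d+1}$, as in Proposition \ref{prop:piv}. Since $h_0>0$, with positive probability there is $s\in(0,1)$ such that $\{g_s>0\}$ has two unbounded components. Choose points $y_1,y_2$ in them.

Stratify all of $\R^d$ by the unit lattice. By Kac--Rice, the expected number of $r\in[0,1]$ for which $g_r$ is not transverse is at most $C\sum_i\sup_{Q_i}h_0<\infty$. So there is a rational $s'<s$ such that $g_r$ is transverse for all $r\in[s',s)$, and $g_{s'}(y_1),g_{s'}(y_2)>0$.

Since $\{g_{s'}\ge0\}\subset\{g_s>0\}$, the points $y_1,y_2$ lie in distinct components of $\{g_{s'}\ge0\}$. Suppose that the component of $y_1$ lay in the interior of some $\Lambda_R$, $R\in\mathbb N$. By isotopy, the same would hold for all $r\in[s',s)$. But a path from $y_1$ to $\partial\Lambda_R$ in $\{g_s>0\}$ lies in $\{g_r>0\}$ for $r$ near $s$. So this component is unbounded, and likewise that of $y_2$.

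Thus, for some fixed rational $s'$, the set $\{F+s'h_0\ge u\}$ has two unbounded components with positive probability. By the Cameron--Martin theorem, this contradicts Severo's theorem.
\end{proof}

\subsection{The converse}

The operator $P_t$ is self-adjoint and multiplies linear functionals by $a$. Hence \eqref{eq:cov} and \eqref{eq:stab} give
\[
V^{-1}\Cov\Big(\beta_n(u),\int_WF\Big)=V^{-1}\E\langle m_n^u,\mathbf 1_W\rangle\to\lambda^\bullet(u)\int\C.
\]
Since $V^{-1}\Var\int_WF\to\int\C>0$, Cauchy--Schwarz yields
\[
\E\big(Z_k^\bullet(u)-Z_k^\bullet(v)\big)^2\ge\big(\lambda^\bullet(u)-\lambda^\bullet(v)\big)^2\int\C.
\]
The jumps of $\wt\beta^\bullet_{n,k}$ are at most $2V^{-1/2}$. Any Skorokhod limit is therefore a continuous version of $Z_k^\bullet$. Being Gaussian, it is continuous in $L^2$. So $\lambda^\bullet$ is continuous on the interval, and Lemma \ref{lem:mean} completes the proof of Theorem \ref{thm:fclt}. \qed

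\section{Proofs for interior components}\label{sec:int}

\subsection{Proof of Theorem \ref{thm:int}}

The weights of $\bint$ are unbounded, so we decompose it according to the size and the contribution of the components. Give a compact component the \emph{label} $(i,R)$ if the smallest open box with integer corners containing it has lowest corner $i$ and longest side $R$. Let $\mathcal E_{i,R}$ be the event that, for some $u\in I$, the set $\{F\ge u\}$ has a component with this label.

\begin{lemma}\label{lem:label}
Under \eqref{eq:perc}, $\P(\mathcal E_{i,R})\le C_bR^{-b}$ for every $b$.
\end{lemma}

\begin{proof}
We may take $I'$ bounded and $R$ large. Let $B=i+[0,R]^d$ and let $\tau>0$ be small. By Lemma \ref{lem:crit}(c) and Markov's inequality, outside an event of probability $CR^{2d}\tau^{1/2}$, every interval of length $\tau$ contains at most $C_0$ critical values on $B$, and $\sup_B|\nabla F|\le1/\tau$. We work outside this event.

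Let $\Gamma$ be a component at level $u\in I$ with label $(i,R)$. It meets $R-1$ parallel lattice hyperplanes, and the maximum of $F$ on each intersection is attained at a critical point. So $\Gamma\cap\{F\ge u+\tau\}$ meets all but $C_0$ of these hyperplanes. By Morse theory it has at most $C_0+1$ components, and one of them has diameter at least $cR$. Let $y$ be a point of that component.

If $|x-y|\le\tau^2/2$ and $u\le v\le u+\tau/2$, the component of $x$ in $\{F\ge v\}$ is bounded and has diameter at least $cR$. The set of $(x,v)\in B\times I'$ with this property therefore has measure at least $c\tau^{2d+1}$. By \eqref{eq:perc} and Markov's inequality,
\[
\P(\mathcal E_{i,R})\le CR^{2d}\tau^{1/2}+C_{b'}\tau^{-2d-1}R^{d-b'}.
\]
Take $\tau=R^{-4d-2b}$ and then $b'$ large.
\end{proof}

\emph{Decomposition.}
Let $\phi_{i,R}(g)$ be the sum of $\beta(\Gamma)$ over the components of $\{g\ge0\}$ in the interior of $W$ with label $(i,R)$. Only $O(V)$ indices $i$ can occur, and all sums below are restricted to them. For $M\in\{1,2,4,\dots\}$, put
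\[
\phi_{i,R,M}=\phi_{i,R}\,\mathbf 1\{M/2<|\phi_{i,R}|\le M\},\qquad \Phi^{R,M}=\sum_i\phi_{i,R,M},
\]
where the lower bound is omitted if $M=1$. Then $\bint(u)=\sum_{R,M}\Phi_u^{R,M}$. Stratum-preserving isotopies preserve labels, so $\phi_{i,R,M}$ is $2M$-admissible. Its weights vanish outside $B_i=i+[0,R]^d$. Hence $\Phi^{R,M}$ is $CMR^d$-admissible.

By \cite[Theorem 1.2]{GS}, a $\mathcal C^{l+1}$ Gaussian field with non-degenerate $l$-jets has a number of critical points with finite $l$th moment on compact sets. The argument of Section \ref{sec:gauss} gives this non-degeneracy here. Applying the theorem on each stratum, we find that $Y_i=N(B_i)$ satisfies $\|Y_i\|_l\le CR^d$.

Put $\gamma=1-d/\eta$, and choose $l'<l$ with $(l'-1)\gamma>2$. For levels in $I$, the variable $\phi_{i,R,M}(F-u)$ vanishes outside $\mathcal E_i'=\mathcal E_{i,R}\cap\{Y_i\ge cM\}$. H\"older's inequality and Lemma \ref{lem:label} give, for every $b$,
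\begin{equation}\label{eq:rare}
\E[Y_i\mathbf 1_{\mathcal E_i'}]\le CM^{1-l'}\E[Y_i^{l'}\mathbf 1_{\mathcal E_{i,R}}]\le C_bM^{1-l'}R^{-b}.
\end{equation}

\emph{Entropy.}
Fix $R$, $M$ and $s$, and let $X_u^s$ be the process associated with $\Phi^{R,M}$. Define
\[
T(u)=\sum_iP_s\big[\mathbf 1_{\mathcal E_i'}N(B_i,(-\infty,u))\big],\qquad \Sigma=\sum_iP_s[Y_i^2]\ge T(\infty).
\]
For $u<v$ in $U_n$, let $\nu_i$ be the difference of the pivotal measures of $\phi_{i,R,M}$ at the levels $u$ and $v$. Proposition \ref{prop:piv}(c) gives
\[
\e_s^2\sum_i\langle\nu_i,\nu_i\rangle\le4M^2\big(T(v)-T(u)\big).
\]
For $i\ne i'$, Proposition \ref{prop:piv}(b) and the decay of $\C$ give
\[
\e_s^2|\langle\nu_i,\nu_{i'}\rangle|\le CM^2R^\eta|i-i'|^{-\eta}\,(P_sY_i)(P_sY_{i'}).
\]
Use the first bound and Cauchy--Schwarz when $|i-i'|\le L$, and the second otherwise. For every $L\ge1$ we obtain
\[
\e_s^2\E''(X_u^s-X_v^s)^2\le CM^2\big(L^d(T(v)-T(u))+R^\eta L^{d-\eta}\Sigma\big).
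\]
Choose $L^\eta=\Sigma/(T(v)-T(u))$, letting $L\to\infty$ if the denominator vanishes. Then
\begin{equation}\label{eq:holder}
\e_s^2\E''(X_u^s-X_v^s)^2\le CM^2R^\eta\Sigma^{1-\gamma}\big(T(v)-T(u)\big)^\gamma.
\end{equation}
The same argument bounds $\e_s^2\E''(X_u^s)^2$, with $T(\infty)$ in place of $T(v)-T(u)$. So Lemma \ref{lem:chain} applies given $F$, with $\e_s^2\Xi=CM^2R^\eta\Sigma^{1-\gamma}T(\infty)^\gamma$. By \eqref{eq:rare}, for every $b$,
\begin{equation}\label{eq:Xi}
\e_s^2\,\E\,\Xi\le C_bVM^{-\zeta}R^{-b},\qquad \zeta=(l'-1)\gamma-2>0.
\end{equation}

\emph{Summation.}
Take a weighted geometric mean of \eqref{eq:one} and \eqref{eq:Xi}, with weight close to $1$ on the latter. This gives $\e_s\|X_u^s\|_2\le C\sqrt V s^cM^{-c}R^{-2}$ for some $c>0$ and all $s\le1$. As in \eqref{eq:L2}, the same bound holds for $\|\Phi_u^{R,M}-P_s\Phi_u^{R,M}\|_2$.

Use \eqref{eq:tele} with $A\ge\max(8,7/c)$, so that its first sum is at most $CV^{-1/2}M^{-c}R^{-2}$. Bound its second sum by Lemma \ref{lem:chain}, \eqref{eq:radius} and \eqref{eq:Xi}, with $\theta$ close to $1$. After decreasing $c$, we find for $t\le1$ and large $n$ that
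\[
V^{-1/2}\,\E\max_{U_n}|\Phi_u^{R,M}-P_t\Phi_u^{R,M}|\le C(t^c+V^{-1})M^{-c}R^{-2}.
\]
Lemmas \ref{lem:pisier} and \ref{lem:chain} and \eqref{eq:Xi} also give
\[
V^{-1/2}\,\E\max_{U_n}|P_1\Phi_u^{R,M}-\E\Phi_u^{R,M}|\le CM^{-c}R^{-2}.
\]
These bounds are summable over $R$ and dyadic $M$. They remain valid if finitely many fixed levels are added to $U_n$. So it suffices to prove finite-dimensional convergence and equicontinuity on $U_n$ for a finite sum of the processes $P_t\Phi^{R,M}$, with $t$ fixed.

Let $\nu$ be the sum over $i\in\Z^d$ of the pivotal measures of $\phi_{i,R,M}$, each computed in the window $B_i$. It is equivariant, and it agrees with the pivotal measure of $\Phi^{R,M}$ at the points of $W$ farther than $CR$ from $\partial W$. Lemma \ref{lem:clt} therefore gives the joint finite-dimensional CLT.

For equicontinuity, note that $T(v)-T(u)\le CR^dP_tN(W,[u,v])$. Since $I$ is compact, \eqref{eq:holder} and Lemma \ref{lem:crit}(b) give
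\[
\E\max_{\varrho(u,v)\le\delta}\E''(X_u^t-X_v^t)^2\le C_{R,M,t}\,V(V^{-1}+\delta^{1/4})^\gamma.
\]
Lemmas \ref{lem:pisier} and \ref{lem:chain} conclude as in Proposition \ref{prop:equi}.

\emph{Passage from $U_n$ to $I$.}
Each critical point affects a bounded number of components. So every jump of $\bint$ inside $I$ is at most $C\max_{i,R}N(i+[0,R]^d)\mathbf 1_{\mathcal E_{i,R}}$. Since $l>3$, Lemma \ref{lem:label} shows that this maximum has third moment $O(V)$. It is therefore $o(\sqrt V)$ in probability. By Lemma \ref{lem:crit}(c), with probability tending to one there are at most $C_0$ jumps between neighbouring points of $U_n$. Finally, for $0\le v-u\le V^{-5}$,
\[
\E|\bint(u)-\bint(v)|\le C\|N(W)\|_2\,\P\big(N(W,[u,v])>0\big)^{1/2}\le CV^{-1}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:fail}}

We show that the holes of the discarded components fluctuate on a scale larger than $\sqrt V$. The argument adapts the classical second moment estimate for critical clusters \cite{Ke}.

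The field has dependence range $2$ and non-negative covariance. It satisfies the FKG inequality \cite{Pitt,RV}. It also satisfies the Russo--Seymour--Welsh (RSW) estimates \cite{BG}: large rectangles of a fixed shape are crossed by $\{F>0\}$, and also by $\{F=0\}$, with probability bounded below.

Take $W=\Lambda_{2L}$. Let $\pi(r,R)$ be the probability of a positive path from $\Lambda_r$ to $\partial\Lambda_R$, with value $1$ if $R\le r$. Put $\pi(R)=\pi(10,R)$ and $p=\pi(3L)$. A nodal line crossing $\Lambda_{2R}$ horizontally meets one of $O(R/r)$ translates of $\Lambda_{r/2}$ covering the vertical axis. It produces a positive and a negative arm from the corresponding translate of $\Lambda_r$. By FKG and sign symmetry, $\pi(r,R)^2\ge cr/R$ for $1\le r\le R$. The usual gluing by RSW and FKG gives $\pi(r/3)\pi(2r,L)\le Cp$ for $1\le r\le3L$. Consequently,
\[
p\ge cL^{-1/2},\qquad \pi(r)\le Cp\,(L/r)^{1/2}\quad(1\le r\le L).
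\]
Let $Y=\beta^\fr_{n,1}(0)-\bint(0)$. This is the first Betti number of the union of the components touching $\partial W$.

\emph{$Y$ can be large.}
For $z\in100\Z^2\cap\Lambda_L$, let $\mathcal A_z$ be the event that $F(z)<0$, that a positive circuit in $z+(\Lambda_{20}\setminus\Lambda_{10})$ surrounds $z$, and that a positive path joins $z+\Lambda_{10}$ to $\partial W$. The winding numbers around the points $z$ show that these circuits are independent in homology. Thus $Y\ge\sum_z\mathbf 1_{\mathcal A_z}$. Independence and FKG give $\P(\mathcal A_z)\ge cp$. For $r=|z-z'|_\infty>0$, independence gives
\[
\P(\mathcal A_z\cap\mathcal A_{z'})\le\pi(r/3)^2\pi(2r,L)\le Cp^2(L/r)^{1/2}.
\]
The sum has mean at least $cL^2p$ and second moment at most $CL^4p^2$. By the Paley--Zygmund inequality, $\P(Y\ge c_1L^2p)\ge c_1$ for some $c_1>0$.

\emph{$Y$ can be small.}
Let $\mathcal B$ be the event that a negative circuit in $W$ surrounds $\Lambda_{(2-\delta)L}$. By RSW, $\P(\mathcal B)\ge c_\delta$ for large $L$. Let $r_i$ be the distance from $i$ to $\partial W$. Let $\mathcal R_i$ be the event of a positive path from $i+\Lambda_{10}$ to $i+\partial\Lambda_{r_i}$, taken to be certain if $r_i\le10$. On $\mathcal B$, the Morse inequalities give $Y\le\sum_iN(Q_i)\mathbf 1_{\mathcal R_i}$, where the sum runs over the cubes meeting $W\setminus\Lambda_{(2-\delta)L}$.

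Let $\mathcal B_i\supseteq\mathcal B$ be the circuit event with $i+\Lambda_{10}$ declared negative. By FKG,
\[
\P(\mathcal B)\ge\P(\mathcal B_i)\,\P(F<0\text{ on }\Lambda_{10})\ge c\,\P(\mathcal B_i).
\]
The variable $N(Q_i)$ is independent of $\mathcal R_i\cap\mathcal B_i$. Since $\mathcal R_i$ is increasing and $\mathcal B_i$ is decreasing, FKG gives $\E[N(Q_i)\mathbf 1_{\mathcal R_i}\mid\mathcal B]\le C\pi(r_i)$. Summing over $i$,
\[
\E[Y\mid\mathcal B]\le C\delta^{1/2}L^2p
\]
for large $L$. For a small fixed $\delta$, it follows that $\P(Y\le c_1L^2p/2)\ge c_\delta/2$.

So $Y$ falls, with probabilities bounded below, in two sets separated by $c_1L^2p/2\ge cL^{3/2}$. By Theorem \ref{thm:clt}, $\beta^\fr_{n,1}(0)$ has standard deviation $O(L)$. Since $\bint(0)=\beta^\fr_{n,1}(0)-Y$ and $V=16L^2$, the proposition follows. \qed

\end{document}
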